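\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\sa}{\mathsf a}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[A maximum principle approach to shock formation]{A maximum principle approach to shock formation in 2D Euler with azimuthal symmetry and entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Neal, Shkoller, and Vicol on the formation of a $C^{\frac13}$ pre-shock for the non-isentropic 2D Euler equations in azimuthal symmetry, including the fractional series expansions and their quantitative bounds. The only flow we use is the fast acoustic one. Its displacement provides a bounded weight which increases along both slower characteristic families, at a rate that does not degenerate at the pre-shock. The resulting maximum principle controls all derivatives in a single induction. The expansions then follow from Taylor's theorem.
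\end{abstract}

\maketitle

\section{Introduction}

A shock wave in a smooth compressible flow begins at a \emph{pre-shock}, where the solution is still continuous but has a cusp. To continue the flow past this point one needs the shape of the cusp, along with several of its derivatives. For the non-isentropic two-dimensional Euler equations in azimuthal symmetry, this information was obtained by Neal, Shkoller, and Vicol~\cite{NSV1}.

This paper gives a much shorter proof of their theorem. Our hypotheses are slightly weaker than theirs and several of our bounds are slightly stronger. Remark~\ref{rem:compare} compares the two statements and records the corrections that the printed one requires. The only result from the theory of hyperbolic equations that we quote is local well-posedness.

\subsection{The compressible Euler equations}

As in \cite{NSV1}, we take the adiabatic exponent to be $\gamma=2$. Let $u$ be the velocity, $\rho>0$ the density, $S$ the specific entropy, and $\sigma=2e^{S/2}\rho^{1/2}$ the rescaled sound speed. Classical solutions of the Euler equations satisfy
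\begin{subequations}\label{euler}
\begin{align}
\p_t u+(u\cdot\nabla)u+\tfrac12\sigma\nabla\sigma&=\tfrac18\sigma^2\nabla S,\\
\p_t\sigma+u\cdot\nabla\sigma+\tfrac12\sigma\operatorname{div}u&=0,\\
\p_tS+u\cdot\nabla S&=0.
\end{align}
\end{subequations}
We write $\zeta=\rho^{-1}\nabla^\perp\cdot u$ for the specific vorticity, and $(u_r,u_\theta)$ for the components of $u$ in polar coordinates $(r,\theta)$.

\begin{theorem}[\bf Main result, abbreviated]\label{thm:soft}
For small $\eps>0$ there is an open set of azimuthally symmetric data, with slope of size $\eps^{-1}$, for which the first singularity of the solution to \eqref{euler} is a gradient blowup on a single ray $\theta=\xi_*$. Put $y=(\theta-\xi_*)^{1/3}$. At the blowup time, for $\theta$ in a neighborhood of $\xi_*$ of radius $\sim\eps^3$,
\begin{align*}
r^{-1}u_\theta&=\mathsf b_0+\mathsf b_1y+\mathsf b_2y^2+\OO(\eps^{-1}|y|^3),&
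r^{-1}u_r&=\sa_0+\sa_3y^3+\sa_4y^4+\OO(\eps^{-1/2}|y|^5),\\
r^{-1}\sigma&=\mathsf c_0+\mathsf b_1y+\mathsf b_2y^2+\OO(\eps^{-1}|y|^3),&
S&=\mathsf k_0+\mathsf k_3y^3+\mathsf k_4y^4+\OO(\eps^{-1}|y|^5),
\end{align*}
and $r^2\zeta=\mathsf v_0+\mathsf v_3y^3+\OO(\eps^{-1}|y|^4)$. Here $\mathsf b_1\ne0$, $\mathsf v_3=\OO(\eps^{-1})$, and all other coefficients, as well as $\mathsf b_1$, are $\OO(1)$.
\end{theorem}

\subsection{Motivation and prior results}

In one space dimension, John~\cite{John} proved blowup for general systems by decomposing the gradient into characteristic components. The principle that the solution stays smooth in characteristic coordinates, while the coordinates degenerate, underlies the work of Lebaud~\cite{Lebaud} on the $p$-system, Alinhac's geometric blowup~\cite{Al95}, and Christodoulou's multidimensional theory~\cite{Ch}.

Buckmaster, Shkoller, and Vicol~\cite{BSV} constructed azimuthal pre-shocks by modulated self-similar analysis. Together with Drivas~\cite{BDSV}, they found a fractional series at the pre-shock for a class of isentropic data, and used it to solve the shock development problem. The paper~\cite{NSV1} allows non-constant entropy and a nonzero subdominant Riemann variable. Its proof integrates along all three characteristic families. Derivatives of orders two through five are estimated one order and one unknown at a time, and are then transferred to the fast flow, which at top order requires a cancellation.

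Later work streamlined this approach in related settings. For 1D Euler, Neal, Rickard, Shkoller, and Vicol~\cite{NRSV} composed all the differentiated unknowns with the fast flow; see \cite{SV} for several dimensions. The closest argument to ours is that of Neal, Shkoller, and Vicol~\cite{NSV2}, also for 1D Euler. They bound time derivatives by $L^q$ energy estimates that are uniform in $q$, let $q\to\infty$, recover space derivatives from the equations, and invert the flow by a Puiseux series. General one-dimensional systems with large data are treated by Li, Xu, and Yin~\cite{LXY} and by Anderson, Chaturvedi, and Graham~\cite{ACG}; the latter obtain expansions to all orders near nondegenerate simple waves. For the isentropic 1D equations, which have two speeds, Chen, Hu, and Shen~\cite{CHS} describe generic pre-shocks through a semilinear reformulation. The theorem of \cite{NSV1} has a quantitative aspect of its own: the higher derivatives of the rescaled data diverge as $\eps\to0$, and each coefficient and remainder must be bounded by a specified power of $\eps$.

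\subsection{New ideas}

We take the differentiated Riemann variables from \cite{BDSV,NSV1} and their composition with the fast flow $\eta$ from \cite{NRSV}. The exchange of space derivatives for time derivatives comes from \cite{NSV1}, and we use it in the form of \cite{NSV2}. Three observations make the proof short.

First, after rescaling and adding a multiple of time, the displacement $\eta(x,t)-x$ becomes a bounded periodic function whose derivative along each slower transport operator is at least $1$, however small $\eta_x$ may be. Its exponential is the weight in a maximum principle (Lemma~\ref{lem:max}). This lemma takes the place of both the integration along slow characteristics in \cite{NSV1} and the $L^q$ estimates of \cite{NSV2}. Bounded exponential weights are a familiar device, Alinhac's ghost weight~\cite{Al01} being one example, and the geometric fact behind ours also drives \cite[Lemma~3.1]{NSV1}. What we add is this choice of weight and its use at every order.

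Second, one counting rule keeps track of $\eps$. In rescaled variables each derivative costs $\eps^{-1/2}$, except that the first derivative of the slow wave components is free. The rule is preserved by the Leibniz formula, so no higher-order equation has to be computed explicitly (Proposition~\ref{prop:high}).

Third, at the blowup time $(\theta-\xi_*)^{1/3}$ is a regular function of the label, as in the usual normal form for a zero of order three. With it as the coordinate, the fractional series are Taylor polynomials, and Puiseux theory is not needed.

\section{Azimuthal symmetry}

\subsection{The Euler equations in Riemann variables}

An azimuthal solution of \eqref{euler} on the punctured plane has the form
\[
u_\theta=\tfrac r2(w+z),\qquad \sigma=rc,\quad c=\tfrac12(w-z),\qquad u_r=ra,\qquad S=k,
\]
where $w,z,k,a$ depend only on $\theta\in\TT$ and time. After multiplying time by $\frac34$, we set
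\[
\lambda_1=\tfrac13w+z,\qquad\lambda_2=\tfrac23(w+z),\qquad\lambda_3=w+\tfrac13z,\qquad L_i=\p_t+\lambda_i\p_\theta,
\]
so that $\lambda_3-\lambda_2=\lambda_2-\lambda_1=\frac23c$. Then \eqref{euler} becomes
\begin{equation}\label{sys}
L_3w=-\tfrac83aw+\tfrac16c^2\p_\theta k,\qquad
L_1z=-\tfrac83az+\tfrac16c^2\p_\theta k,\qquad
L_2k=0,\qquad L_2a=G,
\end{equation}
with $G=-\frac43a^2+\frac13(w+z)^2-\frac16(w-z)^2$. For $c$ and the vorticity $\omega=w+z-\p_\theta a$ these equations give
\begin{equation}\label{c}
L_2c=-(\tfrac12\p_\theta\lambda_2+\tfrac83a)c,\qquad
L_2\omega=-(\p_\theta\lambda_2+\tfrac83a)\omega+\tfrac13c^2\p_\theta k.
\end{equation}
Hence $\varpi:=r^2\zeta=4\omega c^{-2}e^k$ satisfies
\begin{equation}\label{varpi}
L_2\varpi=\tfrac83a\varpi+\tfrac43e^k\p_\theta k.
\end{equation}
The initial time is $t=-\eps$. The fast flow is defined by $\eta_t=\lambda_3\circ\eta$ and $\eta(x,-\eps)=x$.

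\subsection{Notation}

We write $f\circ\eta(x,t)=f(\eta(x,t),t)$. We identify $\TT$ with $(-\pi,\pi]$ and lift $\eta$ to $\R$, so that $\eta-x$ is periodic. The constants in $\lesssim$, $\gtrsim$, $\sim$, and $\OO(\cdot)$ depend only on $\mu$ and on the constants in \S\ref{sec:data}, and $\eps$ is small in terms of these. Cube roots are real.

\subsection{Assumptions on the initial data}\label{sec:data}

Fix $0<\mu\le1$. We assume that $w_0,z_0,k_0,a_0\in H^6(\TT)$ obey, for $1\le j\le5$, the size conditions
\begin{equation}\label{size}
\begin{gathered}
|w_0|+|z_0|+|k_0|+|a_0|\lesssim1,\qquad w_0-z_0\gtrsim1,\qquad|k_0'|\lesssim\eps^\mu,\\
|\p_x^jw_0|\lesssim\eps^{-\frac{3j-1}2},\qquad|\p_x^jz_0|+|\p_x^jk_0|\lesssim\eps^{\mu-j},\qquad|\p_x^ja_0|\lesssim\eps^{1-j},
\end{gathered}
\end{equation}
and that $w_0$ obeys the shape conditions
\begin{equation}\label{shape}
\begin{gathered}
|w_0'(0)+\eps^{-1}|\lesssim\eps^{\mu-1},\qquad|w_0''(0)|\lesssim\eps^{\mu-2},\qquad|\p_x^4w_0|\lesssim\eps^{-5}\ \text{ for }|x|\le\eps^2,\\
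w_0'''\sim\eps^{-4}\ \text{ for }|x|\le\eps^{\frac32},\qquad w_0'+\eps^{-1}\gtrsim\eps^{\frac\mu2-1}\ \text{ for }|x|\ge\eps^{\frac32}.
\end{gathered}
\end{equation}
An example is $w_0=2+\eps^{1/2}\varphi(\eps^{-3/2}x)$, where $\varphi\in C_c^\infty(\R)$ equals $-x+x^3/6$ on $[-1,1]$ and $|\varphi'|\le\frac12$ elsewhere.

The data of \cite[\S2.3]{NSV1} satisfy \eqref{size}--\eqref{shape}.\footnote{The condition $\max z_0<\min w_0$ is used in \cite{NSV1} to obtain $c\sim1$, so it is understood to hold uniformly in $\eps$.} Indeed, there $w_0'$ takes its minimum $-\eps^{-1}$ exactly at $0$, and the bounds for $\p_x^jw_0$ with $j=2,3,4$ follow from those with $j=1,5$ by the Landau--Kolmogorov inequality $\|f^{(i)}\|_\infty\lesssim\|f\|_\infty^{1-i/4}\|f^{(4)}\|_\infty^{i/4}$ for $f=w_0'$. Our conditions contain no equalities. They therefore persist, with slightly worse constants, under small $H^6$ perturbations, and so they cover the open set considered in \cite{NSV1}.

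The system \eqref{sys} is symmetrizable hyperbolic where $c>0$, and we use the following standard facts \cite{Kato,Majda}. There is a maximal time $T_*\in(-\eps,\infty]$ and a unique $C^1$ solution on $\TT\times[-\eps,T_*)$ with $c>0$. It lies in $C_tH^6\cap C^1_tH^5$, it depends continuously on the data in this space on each compact subinterval of $[-\eps,T_*)$, and it is smooth if the data are. If $T_*<\infty$, then either $1/c$ or the spatial $C^1$ norm of the solution is unbounded.

\subsection{Statement of the main theorem}

\begin{theorem}[\bf Main theorem]\label{thm:main}
Assume \eqref{size}--\eqref{shape} with $\eps$ sufficiently small. Then the solution of \eqref{sys} has the following properties.
\begin{enumerate}
\item[(i)] We have $|T_*|\lesssim\eps^{1+\mu}$. The solution and $\eta$ extend continuously to $t=T_*$, and $\eta(\cdot,T_*)$ is a homeomorphism of $\TT$. Its derivative vanishes at exactly one label $x_*$, and $|x_*|\lesssim\eps^{2+\mu}$. The gradient blows up only at $\xi_*=\eta(x_*,T_*)$, and $\p_\theta w\circ\eta(x_*,t)\to-\infty$ as $t\to T_*$.

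\item[(ii)] At time $T_*$ we have $w\in C^{0,\frac13}(\TT)$ and $z,k,a,\varpi\in C^{1,\frac13}(\TT)$.

\item[(iii)] The interval $\eta([-\eps^2,\eps^2],T_*)$ extends a distance $\sim\eps^3$ to each side of $\xi_*$. For $\theta\ne\xi_*$ in this interval and $0\le n\le3$,
\begin{equation}\label{exp:w}
\Big|\p_\theta^n\Big(w(\theta,T_*)-\sa_0^w-\sa_1^w(\theta-\xi_*)^{\frac13}-\sa_2^w(\theta-\xi_*)^{\frac23}\Big)\Big|\lesssim\eps^{-1}|\theta-\xi_*|^{1-n},
\end{equation}
with constants $|\sa_0^w|+|\sa_2^w|\lesssim1$ and $-\sa_1^w\sim1$. For $f\in\{z,k,a,\varpi\}$ and the same $\theta$ and $n$,
\begin{equation}\label{exp:f}
\Big|\p_\theta^n\Big(f(\theta,T_*)-\sa_0^f-\sa_3^f(\theta-\xi_*)-\sa_4^f(\theta-\xi_*)^{\frac43}\Big)\Big|\lesssim\mathsf R_f|\theta-\xi_*|^{\frac53-n},
\end{equation}
with constants $|\sa_0^f|\lesssim1$ and $|\sa_3^f|+|\sa_4^f|\lesssim\mathsf M_f$, where
\[
\renewcommand{\arraystretch}{1.3}
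\begin{array}{c|cccc}
f&z&k&a&\varpi\\\hline
\mathsf M_f&\eps^{\mu-1}&\eps^\mu&1&\eps^{-1}\\
\mathsf R_f&\eps^{\mu-3/2}&\eps^{\mu-1}&\eps^{-1/2}&\eps^{-2}
\end{array}
\]

\item[(iv)] For $-\eps\le t<T_*$,
\begin{equation}\label{C5}
\max_{n\le5}\big|\p_\theta^n(w,z,k,a)\big|\circ\eta(x,t)\lesssim
\begin{cases}
\eps^{-7}\big[\tfrac1{2\eps}(T_*-t)+\eps^{-3}(x-x_*)^2\big]^{-7},&|x|\le\eps^2,\\
\eps^{-14},&|x|\ge\eps^2.
\end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:soft} follows by returning to $(u,\sigma,S)$ and using $|\theta-\xi_*|\lesssim\eps^3$.

\begin{remark}\label{rem:compare}
This is \cite[Theorem~2.1]{NSV1} with some improvements. Our bounds for $z$, $k$, and $a$ in (iii) are at most those stated there. The expansion of $\varpi$ has one more term, and absorbing that term into the remainder gives the expansion of \cite{NSV1}. In \eqref{C5}, $\eps^{-14}$ replaces $\eps^{-16}$, and $\eps^{-3}$ replaces $(\eps+t)\eps^{-4}\lesssim\eps^{-3}$. Three points in the printed statement need correction.
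\begin{enumerate}
\item[(a)] The remainders for $\p_\theta^3z$, $\p_\theta^3k$, $\p_\theta^3a$ appear with exponent $\frac43$. This is a sign misprint for $-\frac43$, which continues the sequence $\frac53,\frac23,-\frac13$ of the preceding lines.
\item[(b)] The bracket in \eqref{C5} appears with exponent $-1$. The argument of \cite[\S10.5]{NSV1} bounds $\eta_x^7\,\p_\theta^5w\circ\eta$ and so yields $-7$. The exponent $-1$ is impossible, since by \eqref{exp:w} already $\p_\theta^2w\circ\eta(x,T_*)$ grows like $|x-x_*|^{-5}$.
\item[(c)] The restriction $\mu\le1$ is only implicit in \cite{NSV1}, where it follows from the normalization $\mu-1\le\beta_1\le0$. It is necessary. Take $z_0=k_0=0$, $a_0=1$, and the example $w_0$ above, which are allowed for every $\mu$. Then $z\equiv k\equiv0$, and in the notation below \eqref{V} and Proposition~\ref{prop:zero} give $J=1+(\tau-\frac43\eps\tau^2)g+\OO(\eps^2)$. Thus $T_*=\frac43\eps^2+\OO(\eps^3)$.
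\end{enumerate}
\end{remark}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

In \S\ref{sec:prelim} we write the once-differentiated equations along $\eta$, and in \S\ref{sec:trans} we prove the maximum principle. In \S\ref{sec:est} we deduce uniform estimates, which show that $\eta_x$ is close to its counterpart for Burgers' equation; this gives (i) and (iv). In \S\ref{sec:inv} we pass to the coordinate $(\theta-\xi_*)^{1/3}$ and obtain (ii) and (iii).

\section{Preliminaries}\label{sec:prelim}

\subsection{The differentiated Riemann variables}

Following \cite{BDSV}, let
\[
q^w=\p_\theta w-\tfrac14c\,\p_\theta k,\qquad q^z=\p_\theta z+\tfrac14c\,\p_\theta k.
\]
Since $L_3k=\frac23c\,\p_\theta k=-L_1k$, the first two equations in \eqref{sys} read $L_3w-\frac14cL_3k=-\frac83aw$ and $L_1z+\frac14cL_1k=-\frac83az$. Differentiating in $\theta$ and using \eqref{c}, we get
\begin{equation}\label{q}
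\begin{aligned}
\p_tq^w+\p_\theta(\lambda_3q^w)&=-\tfrac14\p_\theta k\,L_2c-\tfrac83\p_\theta(aw)=\tfrac1{12}c\,\p_\theta k\,(q^w+q^z)-\tfrac83(aq^w+w\p_\theta a),\\
\p_tq^z+\p_\theta(\lambda_1q^z)&=\tfrac14\p_\theta k\,L_2c-\tfrac83\p_\theta(az)=-\tfrac1{12}c\,\p_\theta k\,(q^w+q^z)-\tfrac83(aq^z+z\p_\theta a).
\end{aligned}
\end{equation}

\subsection{The system along \texorpdfstring{$\eta$}{eta}}

Set
\[
\delta=\eps^\mu\ge\eps,\qquad\nu=\eps^{-\frac12},\qquad X=\frac x\eps,\qquad\tau=\frac{t+\eps}\eps,\qquad\tau_*=\frac{T_*+\eps}\eps,\qquad g(X)=\eps w_0'(\eps X).
\]
Our unknowns are the following functions of $(X,\tau)$, which are periodic in $X$:
\begin{gather*}
U=(W,Z,K,A)=(w,z,k,a)\circ\eta,\qquad V=(J,P)=(\eta_x,\ \eps\,\eta_x\,q^w\circ\eta),\\
Q=(Q_1,Q_2,Q_3)=\big(\tfrac\eps\delta q^z,\ \tfrac\eps\delta\p_\theta k,\ \p_\theta a\big)\circ\eta.
\end{gather*}
We write $Y=(U,V,Q)$ and $\Sigma=c\circ\eta=\frac12(W-Z)$. Since $\eta$ is the flow of a $C^1$ field, $J>0$ for $\tau<\tau_*$. If $F=f\circ\eta$, then
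\begin{equation}\label{chain}
\begin{aligned}
F_X&=\eps J\,(\p_\theta f)\circ\eta,&(JF)_\tau&=\eps J\,\big(\p_tf+\p_\theta(\lambda_3f)\big)\circ\eta,\\
F_\tau&=\eps\,(L_3f)\circ\eta,\qquad&JF_\tau-\big((\lambda_3-\lambda_i)\circ\eta\big)F_X&=\eps J\,(L_if)\circ\eta.
\end{aligned}
\end{equation}
The definitions and \eqref{sys} express both derivatives of $U$ in terms of $Y$:
\begin{equation}\label{U}
\begin{aligned}
U_X&=\big(P+\tfrac14\delta J\Sigma Q_2,\ \ \delta J(Q_1-\tfrac14\Sigma Q_2),\ \ \delta JQ_2,\ \ \eps JQ_3\big),\\
U_\tau&=\delta\Sigma\big(\tfrac16\Sigma Q_2,\ \tfrac43Q_1-\tfrac16\Sigma Q_2,\ \tfrac23Q_2,\ 0\big)+\eps\big(-\tfrac83AW,\ -\tfrac83AZ,\ 0,\ \tfrac23\Sigma Q_3+G(U)\big).
\end{aligned}
\end{equation}
The identity $J_\tau=W_X+\frac13Z_X$ and the first line of \eqref{q} give a linear ODE for $V$:
\begin{equation}\label{V}
J_\tau=P+\delta J(\tfrac13Q_1+\tfrac16\Sigma Q_2),\qquad
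P_\tau=\tfrac1{12}\delta\Sigma Q_2(P+\delta JQ_1)-\tfrac83\eps(AP+\eps JWQ_3).
\end{equation}
The second line of \eqref{q}, and the $\theta$ derivatives of $L_2k=0$ and $L_2a=G$, give
\begin{subequations}\label{Q}
\begin{align}
J\p_\tau Q_1-\tfrac43\Sigma\,\p_XQ_1&=-(\tfrac13W_X+Z_X)Q_1-\tfrac1{12}\Sigma Q_2(P+\delta JQ_1)-\tfrac83\eps J(AQ_1+\tfrac\eps\delta ZQ_3),\\
J\p_\tau Q_2-\tfrac23\Sigma\,\p_XQ_2&=-\tfrac23(W_X+Z_X)Q_2,\label{Q2}\\
J\p_\tau Q_3-\tfrac23\Sigma\,\p_XQ_3&=-\tfrac23(W_X+Z_X)Q_3+\nabla G(U)\cdot U_X.
\end{align}
\end{subequations}

Call a function \emph{admissible} if it is a polynomial in $Y$, $\Sigma^{-1}$, and $e^K$ whose degree and coefficients are bounded independently of $\eps$. Define
\[
D_i=\Lambda_i\p_\tau-\p_X,\qquad\Lambda_1=\frac{3J}{4\Sigma},\qquad\Lambda_2=\Lambda_3=\frac{3J}{2\Sigma}.
\]
Then \eqref{V} and \eqref{Q} have the form
\begin{equation}\label{form}
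V_\tau=NV+\delta M(U,Q)V,\qquad D_iQ_i=H_i(Y),\qquad N=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\end{equation}
Here $M$ and $H_i$ are admissible. So are $U_X$, $U_\tau$, $V_\tau$, $\Lambda_i$, and, because $\Lambda_i$ does not involve $Q$, so is $\p_\tau\Lambda_i$.

\section{Transversality}\label{sec:trans}

The operators $D_i$ become tangent to the time slices where $J$ vanishes. The next lemma is insensitive to this. For $f=(f_1,f_2,f_3)$ we write $|f|=\max_i|f_i|$.

\begin{lemma}[Maximum principle]\label{lem:max}
Let $0<\tau_1<\min(\tau_*,2)$, and suppose that $|U|\lesssim1$ on $\Omega=\{0\le\tau\le\tau_1\}$. Let $f\in C^1(\Omega;\R^3)$ have the same period in $X$ as $U$, and suppose that
\[
|D_if_i|\le\ell\,(|f|+d),\qquad i=1,2,3,
\]
with constants $0<\ell\lesssim1$ and $d\ge0$. Then $\sup_\Omega|f|\lesssim\sup|f(\cdot,0)|+d$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Choose a constant $0\le\kappa\lesssim1$ with $\lambda_1\circ\eta+\kappa\ge0$ on $\Omega$, and let
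\[
s=\eps^{-1}(\eta-x)+\kappa\tau.
\]
This function is periodic and vanishes at $\tau=0$. Moreover $s_X=J-1$ and $s_\tau=\lambda_3\circ\eta+\kappa\ge\frac43\Sigma$. Therefore
\[
0\le s\lesssim1\qquad\text{and}\qquad D_is=\Lambda_is_\tau-s_X\ge J-(J-1)=1.
\]
Choose an index $i$ and a point of $\Omega$ that maximize $e^{-2\ell s}|f_i|$. We may assume that $f_i=|f|$ there. If the point has $\tau=0$, we are done. Otherwise $e^{-2\ell s}f_i$ has zero $X$ derivative and nonnegative $\tau$ derivative at that point, so $D_i(e^{-2\ell s}f_i)\ge0$. Thus
\[
2\ell|f|\le2\ell(D_is)f_i\le D_if_i\le\ell(|f|+d)
\]
there, and the maximum is at most $d$.
\end{proof}

\section{Estimates along \texorpdfstring{$\eta$}{eta}}\label{sec:est}

The two propositions below use only \eqref{size}, and hold for $0\le\tau<\min(\tau_*,2)$.

\subsection{Initial estimates}

\begin{proposition}\label{prop:zero}
We have $|Y|\lesssim1$, $\Sigma\sim1$, and $|Q_2|\lesssim\eps$.
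\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
By \eqref{size} these bounds hold at $\tau=0$. Suppose that
\[
|Q|\le\delta^{-\frac12}\qquad\text{and}\qquad|U-U(\cdot,0)|\le\delta^{\frac14}
\]
for $0\le\tau\le\tau_1$. Then $|U|\lesssim1$ and $\Sigma\sim1$. By \eqref{V} we have $|V_\tau|\lesssim|V|$, so $|V|\lesssim1$. Next, \eqref{U} gives $|U_X|\lesssim1$ and $|U_\tau|\lesssim\delta^{1/2}$, and \eqref{Q} gives $|D_iQ_i|\lesssim|Q|+1$. Hence $|U-U(\cdot,0)|\lesssim\delta^{1/2}$, and $|Q|\lesssim1$ by Lemma~\ref{lem:max}. Both assumptions are strictly improved, so by continuity they hold throughout. Finally, by \eqref{Q2}, Lemma~\ref{lem:max} applies to $(0,Q_2,0)$ with $d=0$ and gives $|Q_2|\lesssim\eps$.
\end{proof}

\subsection{Higher derivative estimates}

Let $\p^m$ stand for any derivative of order $m$ in $(X,\tau)$. By \eqref{size}, $|g^{(m)}|\lesssim\nu^m$ for $0\le m\le4$.

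\begin{proposition}\label{prop:high}
For $1\le m\le4$,
\begin{equation}\label{high}
|\p^mU|+|\p^mQ|\lesssim\nu^{m-1},\qquad|\p^mV|\lesssim\nu^m.
\end{equation}
Moreover, for $0\le m\le4$ and every $X$,
\begin{equation}\label{burgers}
|\p_X^m(J-1-\tau g)|+|\p_X^m(P-g)|\lesssim\delta\big(|g^{(m)}(X)|+\nu^{\max(m-1,0)}\big).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
We may assume that the data are smooth. Indeed, mollification preserves \eqref{size}, and by continuous dependence and $H^6\subset C^5$ the corresponding $Y$ converge in $C^4$ on compact subintervals of $[0,\tau_*)$.

The function $\bar V=(1+\tau g,g)$ solves $\bar V_\tau=N\bar V$, so
\begin{equation}\label{diff}
(V-\bar V)_\tau=N(V-\bar V)+\delta MV,\qquad(V-\bar V)|_{\tau=0}=(0,-\tfrac14\delta\Sigma Q_2).
\end{equation}
This gives \eqref{burgers} for $m=0$. We continue by induction, using the following consequence of the chain rule and Proposition~\ref{prop:zero}. If \eqref{high} holds for all orders up to $j$, and $\Phi$ is admissible, then
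\begin{equation}\label{rule}
|\p^j\Phi|\lesssim\nu^j,\qquad\text{and}\qquad|\p^j\Phi|\lesssim\nu^{j-1}\ \text{ if $j\ge1$ and $\Phi$ does not involve $V$.}
\end{equation}
Fix $1\le m\le4$ and assume \eqref{high} for all smaller positive orders.

\smallskip\noindent\emph{Step 1: derivatives given by the equations.}
Since $U_X$, $U_\tau$, and $V_\tau$ are admissible, \eqref{rule} gives $|\p^mU|+|\p^{m-1}V_\tau|\lesssim\nu^{m-1}$. It remains to estimate $\p^mQ$ and $\p_X^mV$.

\smallskip\noindent\emph{Step 2: exchanging $\p_X$ for $\p_\tau$.}
Apply $\p^{m-1}$ to $\p_XQ_i=\Lambda_i\p_\tau Q_i-H_i$. A term with $j\ge1$ derivatives on $\Lambda_i$ is $\OO(\nu^j\nu^{m-j-1})$, so $\p^{m-1}\p_XQ_i=\Lambda_i\p^{m-1}\p_\tau Q_i+\OO(\nu^{m-1})$. Using this $j$ times,
\begin{equation}\label{exchange}
\p_X^j\p_\tau^{m-j}Q_i=\Lambda_i^j\,\p_\tau^mQ_i+\OO(\nu^{m-1}),\qquad0\le j\le m.
\end{equation}
By \eqref{size}, the functions $\frac\eps\delta z_0'$, $\frac\eps\delta k_0'$, $a_0'$ and their first four $X$ derivatives are $\OO(1)$. With the bounds for $\Sigma$ from Step~1, this gives $|\p_X^mQ(\cdot,0)|\lesssim\nu^{m-1}$. At $\tau=0$ we have $J=1$ and $\Lambda_i\sim1$, so \eqref{exchange} with $j=m$ yields
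\begin{equation}\label{init}
|\p_\tau^mQ(\cdot,0)|\lesssim\nu^{m-1}.
\end{equation}

\smallskip\noindent\emph{Step 3: the bound for $Q$.}
Since $U_\tau$, $V_\tau$, and $\p_\tau\Lambda_i$ are admissible, one $\tau$ derivative of $D_iQ_i=H_i$ gives a system which is linear in $Q_\tau$:
\[
D_i\p_\tau Q_i=B_i\cdot Q_\tau+b_i,\qquad B_i,\ b_i\text{ admissible}.
\]
Applying $\p_\tau^{m-1}$, we obtain
\[
D_i\p_\tau^mQ_i=\p_\tau^{m-1}(B_i\cdot Q_\tau+b_i)-\sum_{j=1}^{m-1}\binom{m-1}{j}\p_\tau^j\Lambda_i\ \p_\tau^{m+1-j}Q_i.
\]
By \eqref{rule}, $|\p_\tau^jB_i|+|\p_\tau^jb_i|\lesssim\nu^j$ for $0\le j\le m-1$, and $|\p_\tau^j\Lambda_i|\lesssim\nu^{j-1}$ for $1\le j\le m-1$. So the terms containing $\p_\tau^mQ$ have bounded coefficients, and all the others are $\OO(\nu^{m-1})$. That is,
\[
|D_i\p_\tau^mQ_i|\lesssim|\p_\tau^mQ|+\nu^{m-1}.
\]
Lemma~\ref{lem:max} and \eqref{init} give $|\p_\tau^mQ|\lesssim\nu^{m-1}$, and then \eqref{exchange} gives $|\p^mQ|\lesssim\nu^{m-1}$.

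\smallskip\noindent\emph{Step 4: the bound for $V$.}
The matrix $M$ involves only $U$ and $Q$, so we now know that $|\p_X^jM|\lesssim\nu^{j-1}$ for $1\le j\le m$. Hence $\p_X^m(MV)=M\p_X^mV+\OO(\nu^{m-1})$. By \eqref{diff}, $E=\p_X^m(V-\bar V)$ satisfies
\[
|E_\tau|\lesssim|E|+\delta\big(|g^{(m)}(X)|+\nu^{m-1}\big),\qquad|E(\cdot,0)|\lesssim\delta\nu^{m-1}.
\]
Gr\"onwall's inequality at fixed $X$ gives \eqref{burgers}. In particular $|\p_X^mV|\lesssim\nu^m$, which closes the induction.
\end{proof}

\subsection{Blowup time and location}\label{sec:time}

Let $I=[-\eps,\eps]$, the set of $X$ for which $|x|\le\eps^2$. The conditions \eqref{shape} read
\begin{gather*}
|g(0)+1|+|g'(0)|\lesssim\delta,\qquad|g'''|\lesssim\eps^{-1}\ \text{ on }I,\\
g''\sim\eps^{-1}\ \text{ for }|X|\le\eps^{\frac12},\qquad g+1\gtrsim\delta^{\frac12}\ \text{ for }|X|\ge\eps^{\frac12}.
\end{gather*}
They imply that $g\ge-1-\OO(\delta)$ everywhere, and that $|g'|\lesssim1$ and $g=-1+\OO(\delta)$ on $I$. From \eqref{burgers}, \eqref{V}, and \eqref{U},
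\begin{equation}\label{J0}
J=1+\tau g+\OO(\delta),\qquad J_\tau=g+\OO(\delta),\qquad W_X=g+\OO(\delta).
\end{equation}
Since $0<J(0,\tau)=1-\tau+\OO(\delta)$, we have $\tau_*\le1+\OO(\delta)<2$. By Proposition~\ref{prop:high}, $Y$ and its derivatives of order at most three are Lipschitz, so they extend to $\tau=\tau_*$. The equations and estimates persist there, with fourth $X$ derivatives taken almost everywhere.

The function $J_*=J(\cdot,\tau_*)\ge0$ must vanish somewhere. Otherwise the gradient $U_X/(\eps J)$ of the solution would stay bounded, as would $U$ and $1/\Sigma$, contrary to the continuation criterion. At a zero of $J_*$, \eqref{J0} gives $\tau_*\ge1-\OO(\delta)$. Thus $\tau_*=1+\OO(\delta)$, which says that $|T_*|\lesssim\eps^{1+\mu}$.

Now \eqref{burgers} with $m=0,1,2$ gives
\[
J_*\gtrsim\delta^{\frac12}\ \text{ for }|X|\ge\eps^{\frac12},\qquad|J_*'(0)|\lesssim\delta,\qquad J_*''\sim\eps^{-1}\ \text{ for }|X|\le\eps^{\frac12}.
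\]
A nonnegative strictly convex function has at most one zero. Hence $J_*$ has exactly one zero $X_*$, and $J_*'(X_*)=0$. It follows that
\begin{equation}\label{Xstar}
|X_*|\lesssim\eps\delta,\qquad J_*\sim\eps^{-1}(X-X_*)^2\ \text{ for }|X|\le\eps^{\frac12}.
\end{equation}
So $x_*=\eps X_*=\OO(\eps^{2+\mu})$, and $\eta(\cdot,T_*)$ is strictly increasing. The map $(x,t)\mapsto(\eta(x,t),t)$ is therefore a homeomorphism of $\TT\times[-\eps,T_*]$, and the solution extends continuously to $T_*$. The gradient $U_X/(\eps J)$ is locally bounded except at $(X_*,\tau_*)$, where $W_X=-1+\OO(\delta)$ and $J=0$. This proves Theorem~\ref{thm:main}(i).

For later use we collect what \eqref{high}, \eqref{burgers}, and \eqref{Xstar} say on $I\times\{\tau_*\}$:
\begin{equation}\label{core}
J\lesssim\eps,\qquad|Y_X|\lesssim1,\qquad\p_X^2J\sim\eps^{-1},\qquad|\p_X^3J|\lesssim\eps^{-1},\qquad|\p_X^4J|\lesssim\eps^{-2}.
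\end{equation}

\subsection{Regularity away from the pre-shock}

We first show that
\begin{equation}\label{lower}
J\gtrsim\tfrac12(\tau_*-\tau)+\eps^{-1}(X-X_*)^2\ \text{ for }X\in I,\qquad J\gtrsim\eps\ \text{ for }X\notin I.
\end{equation}
On $I$ we have $J_\tau\le-\frac12$ by \eqref{J0}, so the first bound follows from \eqref{Xstar}. Off $I$ we have $J_*\gtrsim\eps$ by \S\ref{sec:time}. If $g(X)\le-\frac12$, then $J_\tau<0$ and so $J\ge J_*$. If $g(X)>-\frac12$, then $J\ge\frac13$ by \eqref{J0}. This proves \eqref{lower}.

Taylor's theorem gives $0\le J(X+h,\tau)\le J+hJ_X+\OO(\nu^2h^2)$ for all $h\in\R$. Optimizing in $h$ yields $|J_X|\lesssim\nu J^{1/2}$, which is Glaeser's inequality~\cite{Glaeser}. Together with \eqref{rule} and $J\lesssim1$, this shows that
\[
|\p_X^jU_X|+J^{-1}|\p_X^jJ|\lesssim(\eps J)^{-\frac j2},\qquad0\le j\le4.
\]
By induction on $n\ge1$, the function $(\p_\theta^n(w,z,k,a))\circ\eta=((\eps J)^{-1}\p_X)^nU$ is a linear combination, with numerical coefficients, of terms
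\[
(\eps J)^{-n}\,\p_X^{j_0}U_X\prod_{l\ge1}\frac{\p_X^{j_l}J}{J},\qquad j_0+j_1+\dots=n-1.
\]
It is therefore $\OO\big((\eps J)^{-(3n-1)/2}\big)$ for $1\le n\le5$. So the left side of \eqref{C5} is $\OO((\eps J)^{-7})$, and \eqref{lower} proves Theorem~\ref{thm:main}(iv).

\section{Inversion of \texorpdfstring{$\eta$}{eta}}\label{sec:inv}

We first bound the functions that are to be expanded.

\begin{lemma}\label{lem:F}
For $f\in\{z,k,a,\varpi\}$, the function $F=(\p_\theta f)\circ\eta$ extends to a $C^2$ function up to $\tau=\tau_*$. On $I\times\{\tau_*\}$,
\[
|F|+|F_X|\lesssim\mathsf M_f,\qquad|F_{XX}|\lesssim\mathsf R_f,\qquad|W_X|+|W_{XX}|\lesssim1,\qquad|W_{XXX}|\lesssim\eps^{-1}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:F}]
The bounds for $W$ follow from \eqref{U}, \eqref{core}, and \eqref{high}. For $z$ and $a$ we have $F=\frac\delta\eps(Q_1-\frac14\Sigma Q_2)$ and $F=Q_3$ respectively, and \eqref{rule} suffices.

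For $k$ we have $F=\frac\delta\eps Q_2$, and \eqref{Q2} reads
\[
\p_XQ_2=\Lambda_2\p_\tau Q_2+\Sigma^{-1}(W_X+Z_X)Q_2.
\]
On $I\times\{\tau_*\}$ we have $\Lambda_2+|Q_2|\lesssim\eps$, so $|\p_XQ_2|\lesssim\eps$. Differentiating the identity in $X$ and using $|Y_X|\lesssim1$, we find $|\p_X^2Q_2|\lesssim1+\eps\nu\lesssim1$.

For $\varpi$, put $\Gamma=\eps F$ and $\Pi=\varpi\circ\eta=4(W+Z-Q_3)\Sigma^{-2}e^K$. By \eqref{chain} and \eqref{varpi},
\[
\tfrac23\Sigma\Gamma=\Pi_\tau-\tfrac83\eps A\Pi-\tfrac43\delta e^KQ_2,\qquad\Pi_X=J\Gamma.
\]
The function $\Pi$ is admissible and does not involve $V$. So the first identity and \eqref{rule} give $|\p^j\Gamma|\lesssim\nu^j$ everywhere, for $0\le j\le3$. On $I\times\{\tau_*\}$ the second identity gives $\Pi_{X\tau}=J_\tau\Gamma+J\Gamma_\tau=\OO(1+\eps\nu)$. The $X$ derivative of the first identity then shows that $|\Gamma_X|\lesssim1$ there.
\end{proof}

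From now on $t=T_*$. Let $\Theta(X)=\eta(\eps X,T_*)-\xi_*$, which equals $\theta-\xi_*$, and let $y=\Theta^{1/3}$.

\begin{lemma}\label{lem:y}
The map $X\mapsto y$ is $C^{2,1}$ on $I$, with $y'\sim1$, $|y''|\lesssim1$, and $|y'''|\lesssim\eps^{-1}$. Its inverse satisfies the same bounds.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:y}]
Since $\Theta'=\eps J_*$, the functions $\Theta$, $\Theta'$, $\Theta''$ vanish at $X_*$. Taylor's formula gives $\Theta'=(X-X_*)^2h_1$ and $\Theta=(X-X_*)^3h_2$, where
\[
h_j(X)=\frac1{j!}\int_0^1(1-v)^j\,\eps J_*''\big(X_*+v(X-X_*)\big)\,dv.
\]
By \eqref{core} we have $h_j\sim1$, $|h_j'|\lesssim1$, and $|h_j''|\lesssim\eps^{-1}$. Thus $y=(X-X_*)h_2^{1/3}$ is $C^1$, and $3y^2y'=\Theta'$ gives
\[
y'=\tfrac13h_1h_2^{-2/3}.
\]
The bounds for $y$ follow. The first three derivatives of the inverse are $1/y'$, $-y''/(y')^3$, and $3(y'')^2/(y')^5-y'''/(y')^4$.
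\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
By Lemma~\ref{lem:y}, the label $X$ is a Lipschitz function of $(\theta-\xi_*)^{1/3}$ on $I$. By \eqref{lower}, it is a Lipschitz function of $\theta$ off $I$. Hence every Lipschitz function of $X$ is $C^{0,\frac13}$ in $\theta$. This applies to $W$ and to the four functions $F$ of Lemma~\ref{lem:F}. The identity $(f\circ\eta)_X=\eps JF$ persists at $\tau_*$. It shows that $F$ is the $\theta$ derivative of $f(\cdot,T_*)$ away from $\xi_*$, and by continuity also at $\xi_*$. This proves (ii).

Since $|X_*|\le\eps/2$ and $y'\sim1$, both endpoints of $I$ have $|y|\sim\eps$, that is, $|\theta-\xi_*|\sim\eps^3$. Regard $W$ and $F$ as functions of $y\in y(I)$. Lemmas~\ref{lem:F} and~\ref{lem:y}, the chain rule, and $\mathsf M_f\le\mathsf R_f$ give
\begin{equation}\label{ybounds}
|\p_yW|+|\p_y^2W|\lesssim1,\qquad|\p_y^3W|\lesssim\eps^{-1},\qquad|F|+|\p_yF|\lesssim\mathsf M_f,\qquad|\p_y^2F|\lesssim\mathsf R_f.
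\end{equation}
Let $\Psi$ be a $C^{p-1,1}$ function of $y$, and let $R$ be $\Psi$ minus its Taylor polynomial of degree $p-1$ at $y=0$. Then $|\p_y^lR|\le\|\p_y^p\Psi\|_{L^\infty}|y|^{p-l}$ for $0\le l\le p$. Since $\p_\theta=\frac13y^{-2}\p_y$, the operator $\p_\theta^n$ is a linear combination of the operators $y^{l-3n}\p_y^l$ with $l\le n$. Therefore
\begin{equation}\label{taylor}
|\p_\theta^nR|\lesssim\|\p_y^p\Psi\|_{L^\infty}\,|\theta-\xi_*|^{\frac p3-n},\qquad0\le n\le p.
\end{equation}
In both uses below $\Psi$ is $C^p$ in $\theta$ away from $\xi_*$, so \eqref{taylor} holds at every $\theta\ne\xi_*$.

Taking $\Psi=W$ and $p=3$ gives \eqref{exp:w} with $\sa_j^w=\frac1{j!}\p_y^jW|_{y=0}$. Here $-\sa_1^w=-W_X(X_*)/y'(X_*)\sim1$ by \eqref{J0}. Taking $\Psi=F$ and $p=2$ gives \eqref{exp:f} for $n=1,2,3$, with $\sa_3^f=F|_{y=0}$ and $\sa_4^f=\frac34\p_yF|_{y=0}$. Integrating the case $n=1$ from $\xi_*$ gives the case $n=0$, with $\sa_0^f=f(\xi_*,T_*)$. The bounds on the coefficients follow from \eqref{ybounds} and Proposition~\ref{prop:zero}.
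\end{proof}

\begin{thebibliography}{99}

\bibitem{Al95} S.~Alinhac, \emph{Temps de vie pr\'ecis\'e et explosion g\'eom\'etrique pour des syst\`emes hyperboliques quasilin\'eaires en dimension un d'espace}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{22} (1995), 493--515.

\bibitem{Al01} S.~Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. \textbf{145} (2001), 597--618.

\bibitem{ACG} J.~Anderson, S.~Chaturvedi, and C.~Graham, \emph{Shock formation in 1D conservation laws I: Inviscid structure}, arXiv:2506.17148.

\bibitem{BDSV} T.~Buckmaster, T.~D.~Drivas, S.~Shkoller, and V.~Vicol, \emph{Simultaneous development of shocks and cusps for 2D Euler with azimuthal symmetry from smooth data}, Ann. PDE \textbf{8} (2022), Paper No.~26.

\bibitem{BSV} T.~Buckmaster, S.~Shkoller, and V.~Vicol, \emph{Formation of shocks for 2D isentropic compressible Euler}, Comm. Pure Appl. Math. \textbf{75} (2022), 2069--2120.

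\bibitem{CHS} G.~Chen, Y.~Hu, and Y.~Shen, \emph{Structurally stable singularities and Lipschitz stable optimal transport metrics for the compressible Euler equations}, arXiv:2609.13943.

\bibitem{Ch} D.~Christodoulou, \emph{The formation of shocks in 3-dimensional fluids}, European Mathematical Society, Z\"urich, 2007.

\bibitem{Glaeser} G.~Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst. Fourier \textbf{13} (1963), 203--210.

\bibitem{John} F.~John, \emph{Formation of singularities in one-dimensional nonlinear wave propagation}, Comm. Pure Appl. Math. \textbf{27} (1974), 377--405.

\bibitem{Kato} T.~Kato, \emph{The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Rational Mech. Anal. \textbf{58} (1975), 181--205.

\bibitem{Lebaud} M.-P.~Lebaud, \emph{Description de la formation d'un choc dans le $p$-syst\`eme}, J. Math. Pures Appl. \textbf{73} (1994), 523--565.

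\bibitem{LXY} J.~Li, G.~Xu, and H.~Yin, \emph{On the blowup mechanism of smooth solutions to 1D quasilinear strictly hyperbolic systems with large initial data}, arXiv:2204.08181.

\bibitem{Majda} A.~Majda, \emph{Compressible fluid flow and systems of conservation laws in several space variables}, Springer, New York, 1984.

\bibitem{NRSV} I.~Neal, C.~Rickard, S.~Shkoller, and V.~Vicol, \emph{A new type of stable shock formation in gas dynamics}, arXiv:2303.16842.

\bibitem{NSV1} I.~Neal, S.~Shkoller, and V.~Vicol, \emph{A characteristics approach to shock formation in 2D Euler with azimuthal symmetry and entropy}, arXiv preprint, February 2023. Our references and corrections concern the arXiv text.

\bibitem{NSV2} I.~Neal, S.~Shkoller, and V.~Vicol, \emph{Gradient catastrophes and an infinite hierarchy of H\"older cusp-singularities for 1D Euler}, arXiv:2412.21040.

\bibitem{SV} S.~Shkoller and V.~Vicol, \emph{The geometry of maximal development and shock formation for the Euler equations in multiple space dimensions}, Invent. Math. \textbf{237} (2024), 871--1252.

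\end{thebibliography}

\end{document}
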